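# When does stochastic resetting increase the frequency of level crossings? A sharp criterion for inertial processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an inertial process has a resetting rate that maximizes its level-crossing intensity. Montero, Palassini and Masoliver found such a rate for two free Gaussian motions and conjectured that it exists for all inertial processes. For the Kramers equation in any smooth potential with curvature bounded below, we prove that the conjecture holds at all levels if and only if the partition function, or an explicit integral of the Boltzmann distribution, diverges. When both converge, as for the harmonic oscillator, every renewal resetting protocol lowers the intensity of all distant levels. For logarithmic potentials the borderline strength is three times the thermal energy. We also prove that the optimal rate is unique for random acceleration with any reset state and for inertial Brownian motion reset at rest. With a large reset velocity, inertial Brownian motion can have two locally optimal rates.

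## I. Introduction

The mean number of times per unit time that a random trajectory passes through a given level is called the crossing intensity. Rice and Kac [1,2] expressed it through the joint density of position and velocity. Their formula needs a finite velocity, so its natural physical setting is inertial motion. Masoliver and Palassini [3] evaluated it for linear second-order Langevin equations, and the variance of the count was recently obtained at all levels for stationary Gaussian processes [4].

Stochastic resetting returns a process to its initial state at random times [5,6]. It has been studied for underdamped Brownian motion [7] and for random acceleration [8]. Its best-known effect is to shorten first-passage times. In overdamped dynamics a sufficiently strong attraction to the target is known to remove this advantage [9,10].

Montero, Palassini and Masoliver [11] joined the two subjects. They wrote the stationary crossing intensity under Poissonian resetting as a Laplace transform of the reset-free intensity. For random acceleration and inertial Brownian motion they found that it has a maximum as a function of the resetting rate, and they conjectured the same for every inertial process. To our knowledge the conjecture has remained open. So has the uniqueness of the maximum in their examples, whose full curves were obtained numerically.

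Here we settle the conjecture for a damped particle in a general potential, where the process is no longer Gaussian. It is true for all nonconfining potentials and for a class of weakly confining ones, and false for all the others. One integral, independent of inertia, separates the two cases. We also prove uniqueness in all the examples of Ref. [11].

Several of our tools are borrowed. Test functions linear in the velocity, and the Poincaré and trace inequalities of kinetic theory, come from the study of hypocoercivity [12,13]. Variational comparisons between inertial and overdamped motion appear in Ref. [14]. The variation-diminishing property of the Laplace transform is classical [15].

Section II recalls the basic formulas. Section III states and proves the criterion, and Sect. IV treats four examples. Section V concludes, and the Appendices contain the supporting estimates.

## II. General aspects of the crossing intensity under resetting

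Consider the Langevin equation

$$\ddot X+\beta\dot X+V'(X)=k\xi(t),\tag{1}$$

where $k>0$ and $\xi$ is Gaussian white noise of unit intensity. We write $Y=\dot X$, $\mathbf Z=(X,Y)$ and $z=(x,y)$, and denote the reset-free propagator by $p_0(z,t|z')$. The process starts at $z_0=(x_0,y_0)$ and is reset to the same state.

The reset-free intensity at level $u$ and the mean number of crossings are given by Rice's formula,

$$\mu_u^{(0)}(t)=\int_{-\infty}^\infty|y|\,p_0(u,y,t|z_0)\,dy,\qquad n_u(t)=\int_0^t\mu_u^{(0)}(s)\,ds.\tag{2}$$

As in Ref. [11], resetting jumps are not counted as crossings. We always exclude the singular case $z_0=(u,0)$, in which crossings accumulate at $t=0$.

For Poissonian resetting at rate $r$, the stationary intensity is [11]

$$\mu_u(r)=r\int_0^\infty e^{-rt}\mu_u^{(0)}(t)\,dt=r^2\int_0^\infty e^{-rt}n_u(t)\,dt.\tag{3}$$

More generally, let the intervals between resets be independent copies of a time $\tau_R$ with finite mean, independent of the motion. The renewal-reward theorem gives the long-time crossing frequency

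$$\mathbb E[n_u(\tau_R)]\,/\,\mathbb E[\tau_R].\tag{4}$$

Suppose that the process is Gaussian, with means $m_x,m_y$ and covariances $\sigma_x^2,\sigma_y^2,\sigma_{xy}$, and put $\Delta^2=\sigma_x^2\sigma_y^2-\sigma_{xy}^2$. The formula of Ref. [3] can then be written as

$$\mu_u^{(0)}=\frac{\Omega}{\sqrt{2\pi}}\,e^{-d^2/2}M(w),\qquad \Omega=\frac{\Delta}{\sigma_x^2},\quad d=\frac{u-m_x}{\sigma_x},\quad w=\frac{m_y\sigma_x+\sigma_{xy}d}{\Delta},\tag{5}$$

where

$$M(w)=w\,\mathrm{Erf}(w/\sqrt2)+\sqrt{2/\pi}\,e^{-w^2/2}.\tag{6}$$

We put $\theta(w)=M'/M$ and $\zeta(w)=w\theta(w)$. Their properties are collected in Appendix C. Below, $C$ and $c$ denote positive constants that may change from line to line.

## III. Existence of an optimal resetting rate

### A. The criterion

In this section $\beta>0$, and $V$ is smooth with $V''\ge-K$ for some $K\ge0$. The temperature is $T=k^2/2\beta$ and the partition function is $\mathcal Z=\int e^{-V/T}dx$.

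If $\mathcal Z<\infty$, let $\varrho=e^{-V/T}/\mathcal Z$ and $F(x)=\int_{-\infty}^x\varrho$, and define

$$\mu_u^{\rm eq}=\sqrt{\frac{2T}{\pi}}\,\varrho(u),\qquad J=\int_{-\infty}^\infty\frac{F^2(x)[1-F(x)]^2}{\varrho(x)}\,dx.\tag{7}$$

If $\mathcal Z=\infty$, set $\mu_u^{\rm eq}=0$ and $J=\infty$.

**Main result.** *For every reset state $z_0$, the intensity $\mu_u(r)$ tends to $\mu_u^{\rm eq}$ as $r\to0$ and to zero as $r\to\infty$. Moreover:*

*(a) If $J=\infty$, then at every level $\mu_u(r)$ attains its global maximum at a finite positive rate, and this maximum exceeds $\mu_u^{\rm eq}$.*

*(b) If $J<\infty$, there is a number $U$ such that*

$$n_u(t)<\mu_u^{\rm eq}\,t\qquad\text{for all }t>0\text{ and }|u|>U.\tag{8}$$

*By Eqs. (3) and (4), every Poissonian rate and every renewal protocol then strictly lowers the intensity of these levels. No optimal positive rate exists.*

The condition $J<\infty$ means that an overdamped particle started in equilibrium reaches a given point in finite mean time. It can often be decided from the force:

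- If $xV'(x)\le3T$ far out on at least one side, case (a) holds. Indeed, on that side $\varrho(s)\ge\varrho(x)(x/s)^3$ for $|s|>|x|$, so the integrand of $J$ is at least $cx^2\varrho\ge c/|x|$.
- If $xV'(x)\ge aT$ far out on both sides, with $a>3$, case (b) holds. The same computation bounds the integrand by $C|x|^{2-a}$.

In particular, case (a) contains all periodic and tilted periodic potentials. Case (b) contains all confining polynomial potentials.

### B. Time reversal and the two limits

Choose the unit of length so that $T=1$. The backward operator is

$$L=y\partial_x-V'(x)\partial_y+\beta(\partial_y^2-y\partial_y),\tag{9}$$

and $P_t$ denotes its semigroup. The invariant density is $p_{\rm eq}=\varrho(x)\gamma(y)$, where $\gamma$ is the standard normal density and we take $\varrho=e^{-V}$ if $\mathcal Z=\infty$. We write $\langle h\rangle=\int h\,p_{\rm eq}\,dz$ and $\|h\|^2=\langle h^2\rangle$.

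We use two standard facts about Eq. (1).

1. The operator $L$ is hypoelliptic. The propagator is positive for $t>0$ and, when extended by zero to $t\le0$, is smooth in all its variables away from $t=0$, $z=z'$ [16].
2. Detailed balance holds in the form $p_{\rm eq}(z')p_0(z,t|z')=p_{\rm eq}(z)p_0(\bar z',t|\bar z)$, where $\bar z=(x,-y)$ [17].

Define

$$q_t(z)=\frac{p_0(\bar z_0,t|z)}{p_{\rm eq}(z_0)}=\frac{p_0(\bar z,t|z_0)}{p_{\rm eq}(z)}.\tag{10}$$

Then $\partial_tq=Lq$, $q_{t+s}=P_sq_t$ and $\langle q_t\rangle=1$. Rice's formula becomes

$$\mu_u^{(0)}(t)=\sqrt{2/\pi}\,\varrho(u)\,\nu_u(q_t),\qquad \nu_u(h)=\frac12\int_{-\infty}^\infty|y|e^{-y^2/2}h(u,y)\,dy.\tag{11}$$

Note that $\nu_u$ is a probability measure on the line $x=u$.

Fix a closed disc $B$ centered at $\bar z_0$, and let $\tau$ be its hitting time. Appendix A shows that, for $z$ not in the interior of $B$,

$$q_t(z)=\mathbb E_z[q_{t-\tau}(\mathbf Z(\tau));\,\tau<t]\le C\min(t,1).\tag{12}$$

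It also shows that

$$\sup q_t\le C,\qquad p_0(z',t|z)\le Cp_{\rm eq}(z')\qquad(t\ge1,\ z\in B),\tag{13}$$

$$\mathrm{Prob}_z(\tau\le t)\to0\qquad(|z|\to\infty,\ t\text{ fixed}),\tag{14}$$

and that $\mu_u^{(0)}(t)$ is bounded and vanishes as $t\to0$. By Eq. (3), $\mu_u(r)$ is therefore continuous and positive, and it vanishes as $r\to\infty$.

For the opposite limit, note that $q_1$ is bounded and integrable, so $\|q_1\|<\infty$. By the mean ergodic theorem, the functions

$$\tilde q_r=r\int_0^\infty e^{-rt}q_{1+t}\,dt$$

converge in norm, as $r\to0$, to the projection of $q_1$ on the invariant functions. An invariant $h$ satisfies $\langle P_1(h^2)-(P_1h)^2\rangle=0$, so it is constant because $p_0>0$. The limit is thus $1$ if $\mathcal Z<\infty$ and $0$ otherwise.

The $\tilde q_r$ are uniformly bounded, and the process started from $\nu_u$ has a density at time $1$. Hence $\nu_u(P_1\tilde q_r)$ has the same limit. Since

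$$r\int_0^\infty e^{-rt}\nu_u(q_t)\,dt=e^{-2r}\nu_u(P_1\tilde q_r)+O(r),$$

we obtain $\mu_u(r)\to\mu_u^{\rm eq}$.

This proves (a) when $\mathcal Z=\infty$. From now on $\mathcal Z<\infty$.

### C. Response to weak resetting

Let $I$ be a bounded interval such that $I\times\mathbb R$ contains $B$. Write $[h]$ for the equilibrium average of $h$ conditioned on $x\in I$, and put

$$\|h\|_I=\|h\mathbf 1_I\|,\qquad \mathcal N(h)=\|\partial_yh\|+\|Lh\|.$$

For smooth $h$ such that $h$ and $Lh$ are bounded, Appendix B proves that

$$\beta\|\partial_yh\|^2=-\langle hLh\rangle,\tag{15}$$

$$\|h-[h]\|_I\le C\mathcal N(h),\tag{16}$$

$$|\nu_u(h)-[h]|\le C\mathcal N(h)\qquad\text{for fixed }u\text{ inside }I,\tag{17}$$

$$|\langle h\rangle-[h]|\le C\mathcal N(h)\qquad\text{if }J<\infty.\tag{18}$$

To apply these relations we remove the initial singularity of $q$. Let $\chi(t,z)\in[0,1]$ be smooth, equal to one near $(0,\bar z_0)$, and zero unless $t<1$ and $z\in B$.

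The function $v=(1-\chi)q$ is smooth and bounded, and it vanishes at $t=0$. The function $b=(\partial_t-L)v$ is smooth and supported in $[0,1]\times B$. For $0<r\le1$, set

$$h_r=\int_0^\infty e^{-rt}(v_t-1)\,dt,\qquad b_r=\int_0^1e^{-rt}b_t\,dt.$$

Then

$$(r-L)h_r=b_r-1,\tag{19}$$

so $h_r$ is smooth by hypoellipticity. The functions $b_r$ and $rh_r$, and hence $Lh_r$, are bounded uniformly in $r$. Also $-1\le\langle h_r\rangle\le0$ and $\langle b_r\rangle=1+r\langle h_r\rangle$.

Multiplying Eq. (19) by $h_r$ and using Eq. (15), we obtain

$$E_r\equiv r\|h_r\|^2+\beta\|\partial_yh_r\|^2=\langle b_rh_r\rangle-\langle h_r\rangle.\tag{20}$$

In particular $\mathcal N(h_r)\le C(1+\sqrt{E_r})$.

Since $b_r$ is supported in $B$, Eq. (16) gives $\langle b_rh_r\rangle=\langle b_r\rangle[h_r]+O(\mathcal N(h_r))$. The product $r\langle h_r\rangle[h_r]$ is bounded, so

$$[h_r]=E_r+O(1+\sqrt{E_r}).\tag{21}$$

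Now choose $I$ to contain $u$ in its interior. Equations (3), (11), (17) and (21) give

$$\frac{\mu_u(r)-\mu_u^{\rm eq}}{r\,\mu_u^{\rm eq}}=\nu_u(h_r)+O(1)=E_r+O(1+\sqrt{E_r}).\tag{22}$$

The term $O(1)$ is the contribution of $\chi q$, which is bounded because $\mu_u^{(0)}$ is.

Thus the response at every level is governed by the same nonnegative quantity $E_r$. We show next that $E_r$ diverges as $r\to0$ exactly when $J=\infty$.

### D. Weak confinement

Suppose that $J$ diverges, say at $+\infty$, and let $x_1$ be the right endpoint of $I$. Let $\phi(x)$ be the continuous function that vanishes for $x\le x_1$, satisfies $\phi'=(1-F)/\varrho$ on $(x_1,n)$, and is constant beyond $n$. Then

$$\langle\phi\rangle=\|\phi'\|^2=J_n\equiv\int_{x_1}^n\frac{(1-F)^2}{\varrho}\,dx.$$

Multiply Eq. (19) by $\phi$ and average. We have $\phi b_r=0$ and

$$-\langle\phi Lh_r\rangle=\langle y\phi'h_r\rangle=\langle\phi'\partial_yh_r\rangle.$$

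Hence $-J_n=r\langle\phi h_r\rangle+\langle\phi'\partial_yh_r\rangle$, and the Cauchy–Schwarz inequality yields

$$J_n\le\left(\sqrt r\,\|\phi\|+\sqrt{J_n/\beta}\right)\sqrt{E_r}.\tag{23}$$

It follows that $\liminf_{r\to0}E_r\ge\beta J_n$ for every $n$, so $E_r\to\infty$.

By Eq. (22), $\mu_u(r)$ rises above $\mu_u^{\rm eq}$ with infinite slope at $r=0$. Together with the two limits of Sect. III B, this proves (a).

### E. Strong confinement

Suppose that $J<\infty$. Equations (18) and (21) give $E_r\le C(1+\sqrt{E_r})$, so $E_r$ is bounded. By Eqs. (16) and (21), so is $\|h_r\|_I$. We derive Eq. (8) from this in three steps.

*Step 1: $h_r$ is bounded above, uniformly in $r$.* Let $S_r=\max(0,\max_Bh_r)$. Outside $B$ we have $(r-L)h_r=-1$, so Dynkin's formula at time $\tau$ gives $h_r\le S_r$ everywhere.

Let $\epsilon_0=\min_{z\in B}\mathrm{Prob}_z(\mathbf Z(1)\in B)$, which is positive. Since $Lh_r$ is uniformly bounded, for $z\in B$ we have

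$$h_r(z)\le P_1h_r(z)+C\le C\|h_r\|_I+(1-\epsilon_0)S_r+C.$$

Therefore $S_r\le C/\epsilon_0$.

*Step 2: a bound in the time domain.* The function

$$g_r=\int_1^\infty e^{-rs}(q_s-1)\,ds$$

differs from $h_r$ by a uniformly bounded amount. Thus $g_r\le C$. Since $\langle g_r\rangle=0$, we also have $\langle|g_r|\rangle\le2C$.

For $z\in B$ and $t\ge1$, Eq. (13) now gives

$$\int_1^{1+t}e^{-rs}(q_s-1)\,ds=g_r-e^{-rt}P_tg_r\le C.$$

Let $r\to0$, and use Eq. (12) for short times. With $\Gamma_t=\int_0^tq_s\,ds$, we find a constant $C_1\ge1$ such that

$$\Gamma_t(z)\le\min(C_1t,\;t+C_1)\qquad(z\in\partial B,\ t>0).\tag{24}$$

*Step 3: distant points.* By Eq. (12),

$$\Gamma_t(z)=\mathbb E_z[\Gamma_{t-\tau}(\mathbf Z(\tau));\,\tau<t].$$

Put $t_0=2C_1$. By Eq. (14), $\mathrm{Prob}_z(\tau<t_0)<1/(2C_1)$ for all $z$ outside some compact set. For such $z$:

- If $t\le t_0$, the first bound in Eq. (24) gives $\Gamma_t(z)\le t/2$.
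- If $t>t_0$, the second gives $\Gamma_t(z)\le t+C_1-\mathbb E_z\min(\tau,t)<t+C_1-t_0/2=t$.

For large $|u|$ the whole line $x=u$ lies outside the compact set. Then $n_u(t)=\mu_u^{\rm eq}\nu_u(\Gamma_t)<\mu_u^{\rm eq}t$ for all $t>0$, which proves (b).

## IV. Examples and uniqueness of the optimal rate

The following test for uniqueness is an instance of variation diminishing [15]. Suppose that $\mu_u^{(0)}$ is bounded and vanishes as $t\to0$ and as $t\to\infty$. Then $\mu_u(r)$ and $n_u(t)/t$ also vanish at both ends.

Define $Q(t)=t\mu_u^{(0)}(t)-n_u(t)$. Then

$$\dot Q=t\dot\mu_u^{(0)},\qquad \frac{d}{dt}\frac{n_u}{t}=\frac{Q}{t^2},\qquad \mu_u'(r)=-r\int_0^\infty e^{-rt}Q(t)\,dt.\tag{25}$$

By the second relation, $Q$ takes both signs. Suppose that $Q>0$ before some time $t^*$ and $Q<0$ after it. Then $\int_0^\infty e^{-r(t-t^*)}Q\,dt$ is strictly increasing in $r$. Hence $\mu_u(r)$ has exactly one stationary point, its global maximum.

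In that case $t^*$ is also the unique maximizer of $n_u(t)/t$. By Eq. (4), resetting with period $t^*$ is the best renewal protocol, in analogy with sharp restart for first-passage times [18].

By the first relation in Eq. (25), the test is satisfied whenever $\mu_u^{(0)}$ first increases and then decreases.

### A. Random acceleration

Let $\beta=0$ and $V=0$. We prove that *the optimal rate exists and is unique for every level and every reset state $z_0\ne(u,0)$.*

Take $k=1$ and $x_0=0$. By reflection we may assume $u\ge0$, with $y_0<0$ if $u=0$. Equation (5) reads

$$\mu_u^{(0)}=\frac{\sqrt3}{2\sqrt{2\pi}\,t}\,e^{-3\delta^2/2}M(w),\qquad \delta=\frac{u-y_0t}{t^{3/2}},\quad w=\frac{3u-y_0t}{t^{3/2}}.\tag{26}$$

This function is bounded and vanishes at both ends. We have $w>0$ exactly for $t<t_1$, where $t_1=3u/y_0$ if $y_0>0$ and $t_1=\infty$ otherwise.

Consider first $t<t_1$. Using $t\dot\delta=-w/2$ and $t\dot w=\frac32\delta-2w$, we obtain

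$$t\frac{d}{dt}\ln\mu_u^{(0)}=(w+\theta)\left[\tfrac32\delta-R(w)\right],\qquad R(w)=\frac{1+2\zeta}{w+\theta}.\tag{27}$$

At a zero of the bracket, $0<R=\frac32\delta\le\frac32w$, because $\delta\le w$. This means $1+2\zeta\le\frac32(w^2+\zeta)$, which forces $w^2\ge2/3$. Equations (C1) and (C3) then give

$$R'=\frac{2\theta^2-1+(2w^2-1)\theta'}{(w+\theta)^2}<\frac{2w^2-1}{w^2(1+w^2)^2}\le\frac{2w^2-1}{4w^4}\le\frac14.$$

At such a zero, therefore,

$$t\frac{d}{dt}\left[\tfrac32\delta-R\right]=-\tfrac34w+R'\,(2w-R)<-\tfrac14w<0.$$

So on $(0,t_1)$ the intensity first increases and then possibly decreases. On this interval $Q$ starts positive and changes sign at most once.

For $t\ge t_1$ we have $|w|\le|\delta|$ and $M(w)\le M(0)e^{w^2/2}$. Hence

$$t\mu_u^{(0)}\le\frac{\sqrt3}{2\pi}<\frac12\le\mathrm{Prob}\{X(t)>u\}\le n_u(t).$$

Thus $Q<0$ there, and the test applies.

### B. Inertial Brownian motion

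Let $\beta>0$ and $V=0$. An optimal rate always exists, by part (a) of the main result.

*For $y_0=0$ it is unique at every level $u\neq x_0$.* Appendix D proves that $\mu_u^{(0)}(t)$ has a single stationary point, so the test applies.

The restriction on $y_0$ cannot be dropped. *If $u-x_0=y_0/2\beta$ and $y_0$ is large enough, $\mu_u(r)$ has at least two local maxima.* This is proved in Appendix E.

The two maxima reflect two mechanisms. The particle first crosses the level ballistically and stops far beyond it, and fast resetting repeats this crossing. Much later it diffuses back and makes a burst of crossings, which slow resetting exploits.

### C. Noisy harmonic oscillator

For $V=\alpha x^2/2$ with $\alpha,\beta>0$, the integral $J$ converges. By part (b), resetting lowers the intensity of all distant levels below the equilibrium value $(\sqrt\alpha/\pi)e^{-\alpha u^2/2T}$. The conjecture thus fails within the linear family considered in Ref. [11].

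It fails even for local maxima. *If $\beta^2>4\alpha$ and $z_0=(0,0)$, then $\mu_u(r)$ is strictly decreasing for large $|u|$.*

To see this, let $G(t)>0$ be the response function of the oscillator, so that

$$\sigma_x^2=k^2\int_0^tG^2,\qquad \sigma_y^2=k^2\int_0^t\dot G^2,\qquad \sigma_{xy}=\tfrac12k^2G^2.$$

Put $\lambda=\dot\sigma_x/\sigma_x=k^2G^2/2\sigma_x^2$ and $\kappa=\sigma_{xy}/\Delta$. Then $w=\kappa d$, and

$$\frac{d}{dt}\ln\mu_u^{(0)}=\lambda d^2+\frac{\dot\Omega}{\Omega}+\theta(w)\,(\dot\kappa-\lambda\kappa)\,d.$$

Both $|\dot\Omega/\Omega|$ and $|\dot\kappa-\lambda\kappa|$ are at most $C\lambda$:

- On $[0,1]$, the functions $t\lambda$, $t\Omega$ and $\kappa$ are smooth and positive.
- For $t\ge1$, $|\dot G|\le CG$, so every covariance has derivative $O(G^2)=O(\lambda)$. Meanwhile $\sigma_x$ and $\Delta$ stay between positive constants.

Since $|\theta|<1$, the logarithmic derivative is at least $\lambda(d^2-C|d|-C)$. This is positive for large $|u|$, because $|d|\ge|u|\sqrt{\alpha/T}$. Thus $\mu_u^{(0)}$ increases with $t$, and $\mu_u(r)=\int_0^\infty e^{-s}\mu_u^{(0)}(s/r)\,ds$ decreases with $r$.

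Nearby levels behave differently. As $u\to0$, $\mu_u^{(0)}$ tends to $\Omega/\pi$, which is not integrable at $t=0$. Fatou's lemma gives $\mu_u(r)\to\infty$, so an optimal rate does exist for small $|u|\neq0$.

### D. Logarithmic potential

For $V=\frac12aT\ln(1+x^2)$, an equilibrium exists when $a>1$, but $J$ converges only when $a>3$. Hence *an optimal rate exists at all levels if and only if $a\le3$.*

This threshold differs from the value $a=5$ at which resetting ceases to shorten the overdamped first-passage time to the origin. It coincides with the value at which the variance of that time becomes finite [10].

Our estimates also give the size of the gain. As $r\to0$, up to positive constants above and below,

$$\mu_u(r)-\mu_u^{\rm eq}\asymp\begin{cases}r^{(a-1)/2},&1<a<3,\\ r\ln(1/r),&a=3.\end{cases}\tag{28}$$

To prove this, take $n=r^{-1/2}$. Then $J_n\asymp n^{3-a}$ for $a<3$, and $J_n\asymp\ln n$ for $a=3$. Since $r\|\phi\|^2\le Cn^{3-a}\le CJ_n$, Eq. (23) gives $E_r\ge cJ_n$.

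For the reverse bound we use the functions $g$ and $\psi_n$ in the proof of Eq. (18) in Appendix B. They satisfy $\|\psi_n\|^2\le CJ_n$ and $\|\psi_n^\dagger-g\|^2\le Cn^{1-a}$. Together with $\|h_r\|^2\le E_r/r$, Eq. (B1) gives

$$|[h_r]|\le C\sqrt{J_n}\,(1+\sqrt{E_r}).$$

By Eq. (21), $E_r\le CJ_n$. Equation (28) now follows from Eq. (22).

## V. Concluding remarks

For the Kramers equation, the conjecture of Ref. [11] holds at all levels exactly when the integral $J$ of Eq. (7) is infinite. The existence of an equilibrium state is not the dividing line. Resetting helps at every level whenever relaxation is slow enough for the mean hitting time from equilibrium to diverge. Under stronger confinement, no renewal protocol increases the crossing frequency of distant levels.

In the examples of Ref. [11] the optimal rate is unique. For random acceleration this holds for all reset states, while inertial Brownian motion can have two locally optimal rates.

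We have not determined the smallest $U$ in Eq. (8), nor which potentials have a unique optimum. Colored noise, and undamped motion in a nonconstant potential, are also outside our results.

## Appendix A: Bounds on the propagator

Because $V''\ge-K$, for large $C_0$ the function

$$W=\tfrac12y^2+V(x)+C_0(1+x^2)$$

satisfies $W\ge1+|z|^2/2$. We have $LW=2C_0xy+\beta(1-y^2)$, so $|LW|\le CW$ and the process does not explode. Moreover,

$$L(1/W)=-LW/W^2+2\beta y^2/W^3\le C/W.$$

Hence $e^{-Ct}/W(\mathbf Z(t))$ is a supermartingale, and $\mathrm{Prob}_z(\tau\le t)\le e^{Ct}\max_BW/W(z)$. This proves Eq. (14).

Let $z'$ range over a compact subset of the interior of a disc. By smoothness, $p_0(z',t|z)\le Ct$ for $t\le1$ and $z$ on the boundary of the disc. The strong Markov property at the hitting time extends this bound to all exterior points $z$.

It follows that $p_0(z',1|z)\le C$ for all $z$. The Chapman–Kolmogorov equation extends this to all $t\ge1$. These facts give Eq. (12) and, with detailed balance, Eq. (13).

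It remains to show that $\mu_u^{(0)}(t)\to0$ as $t\to0$. If $u\ne x_0$, apply Eq. (12) with a disc that misses the line $x=u$.

If $u=x_0$ and $y_0\ne0$, the same bound handles final states outside a small disc around $z_0$. For final states inside it, paths that have left a larger concentric disc contribute $O(t)$ to $p_0$.

The remaining paths have a bounded Girsanov weight with respect to random acceleration. Indeed, the only stochastic integral in the exponent is

$$\int_0^t(\beta Y+V')\,dY=\left[\tfrac12\beta Y^2+V'Y\right]_0^t-\int_0^t\left(\tfrac12\beta k^2+V''Y^2\right)ds,$$

which is bounded on those paths for $t\le1$. Thus $\mu_u^{(0)}$ is at most $O(t)$ plus a constant times the intensity (26), and it tends to zero.

Boundedness of $\mu_u^{(0)}$ at later times follows from Eqs. (11)–(13) and the smoothness of $q$.

## Appendix B: Derivation of Eqs. (15)–(18)

**Equation (15).** Start the process in equilibrium. The martingale part of $h(\mathbf Z(t))$ is bounded on finite time intervals, so $\|\partial_yh\|<\infty$. Apply Itô's formula to $h^2$, using

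$$L(h^2)=2hLh+2\beta(\partial_yh)^2.$$

Stationarity gives Eq. (15).

**A basic inequality.** The adjoint of $L$ with respect to $p_{\rm eq}$ is

$$L^*=-y\partial_x+V'\partial_y+\beta(\partial_y^2-y\partial_y).$$

For a compactly supported Lipschitz function $\psi(x)$, put $\psi^\dagger=-(\varrho\psi)'/\varrho=V'\psi-\psi'$. Then

$$L^*(y\psi)=\psi^\dagger-(y^2-1)\psi'-\beta y\psi.$$

We integrate by parts. There are no terms at $y=\pm\infty$, because $h$ is bounded and the weight is Gaussian. The result is

$$\langle\psi^\dagger h\rangle=\langle y\psi\,Lh\rangle+\langle(y\psi'+\beta\psi)\,\partial_yh\rangle.$$

A further integration by parts gives

$$\|\psi^\dagger\|^2=\|\psi'\|^2+\langle V''\psi^2\rangle\ge\|\psi'\|^2-K\|\psi\|^2.$$

Therefore

$$|\langle\psi^\dagger h\rangle|\le C\left(\|\psi\|+\|\psi^\dagger\|\right)\mathcal N(h).\tag{B1}$$

For any $g(x)$ with $\langle g\rangle=0$, the function $\psi=-\varrho^{-1}\int_{-\infty}^xg\varrho$ solves $\psi^\dagger=g$.

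**Equation (16).** Let $\Pi h=\int h\gamma\,dy$. The Gaussian Poincaré inequality gives $\|h-\Pi h\|\le\|\partial_yh\|$.

Take $g=(\Pi h-[h])\mathbf 1_I$. The corresponding $\psi$ is supported in $I$ and satisfies $\|\psi\|\le C\|g\|$. By Eq. (B1),

$$\|g\|^2=\langle gh\rangle\le C\|g\|\,\mathcal N(h).$$

These two bounds give Eq. (16).

**Equation (17).** Subtract a constant so that $[h]=0$. Take $f=\eta(x)\tanh y$, where $\eta$ is smooth, supported in $I$, and satisfies $\eta(u)=1$. Integration by parts over the half-plane $x>u$ gives

$$\varrho(u)\int y\tanh y\;h^2(u,y)\,\gamma\,dy=\left\langle\mathbf 1_{x>u}\left(h^2L^*f-fL(h^2)\right)\right\rangle.$$

Here $|L^*f|\le C(1+|y|)\mathbf 1_I$. Gaussian integration by parts gives $\|yh\|_I^2\le2\|h\|_I^2+4\|\partial_yh\|^2$. By Eq. (16), the right-hand side above is thus at most $C\mathcal N^2(h)$.

Finally, the Cauchy–Schwarz inequality gives

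$$|\nu_u(h)|^2\le C\left(\int y\coth y\;\gamma\,dy\right)\int y\tanh y\;h^2(u,y)\,\gamma\,dy\le C\mathcal N^2(h).$$

**Equation (18).** Take $g=1-\mathbf 1_I/\langle\mathbf 1_I\rangle$, so that $\langle gh\rangle=\langle h\rangle-[h]$. The corresponding $\psi$ equals $-F/\varrho$ to the left of $I$ and $(1-F)/\varrho$ to its right. Hence $\|\psi\|<\infty$ exactly when $J<\infty$.

Let $\psi_n$ be $\psi$ multiplied by a smooth cutoff that equals one for $|x|\le n$, vanishes for $|x|\ge2n$, and has derivative $O(1/n)$. If $J<\infty$, then $\psi_n\to\psi$ and $\psi_n^\dagger\to g$ in norm. Applying Eq. (B1) to $\psi_n$ and passing to the limit gives Eq. (18).

## Appendix C: Properties of the function $M$

The function $M$ is even, and

$$M'=\mathrm{Erf}(w/\sqrt2),\qquad M''=M-wM'=M(0)e^{-w^2/2}.$$

Let $w>0$. Then $0<\zeta<1$ and

$$\theta'=1-\zeta-\theta^2,\qquad 0<\theta<w,\qquad \theta^2<\tfrac12.\tag{C1}$$

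The bound $\theta<w$ follows from $M'<wM(0)$, and it implies $M(w)\le M(0)e^{w^2/2}$. For the last bound, note that $\theta$ vanishes at $0$ and at infinity. At its maximum, $1=w\theta+\theta^2>2\theta^2$.

Next,

$$\frac{\zeta}{1-\zeta}=we^{w^2/2}\int_0^we^{-s^2/2}ds\ge w^2+\frac{w^4}{3},\tag{C2}$$

since all Taylor coefficients of the middle expression are nonnegative. In particular $\zeta\ge w^2/(1+w^2)$, so

$$\theta'=1-\zeta-\zeta^2/w^2\le(1+w^2)^{-2}.\tag{C3}$$

With $s=w^2(1-\zeta)$, Eq. (C2) reads $\zeta\ge s+s^2/[3(1-\zeta)]$. Since $(1-\zeta/3)^2\ge1-\zeta$, this forces $s\le\zeta-\zeta^2/3$. Consequently

$$w\zeta'=\zeta(1-\zeta)+s\le2\zeta-\tfrac43\zeta^2.\tag{C4}$$

## Appendix D: Uniqueness for inertial Brownian motion reset at rest

Take $\beta=k=1$, $x_0=y_0=0$ and $u>0$. With $G=1-e^{-t}$,

$$\sigma_x^2=\int_0^G\frac{s^2ds}{1-s},\qquad \sigma_y^2=G-\tfrac12G^2,\qquad \sigma_{xy}=\tfrac12G^2,\qquad \frac{d\Delta^2}{dt}=\sigma_x^2-2\Delta^2.$$

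Define

$$\omega=1-\frac{2\sigma_x^2(1-G)}{G^3},\qquad \Lambda=\frac{4\Delta^2}{G^4},\qquad \epsilon=\frac{\omega^2}{\Lambda},\qquad A=2\omega+\epsilon.$$

Then $\Lambda+\omega=2\sigma_x^2/G^3$ and $w=d/\sqrt\Lambda$. We use the derivative $\mathcal D=(2\sigma_x^2/G^2)\,d/dt$, for which $\mathcal D\ln\sigma_x=1$. Direct differentiation gives

$$\mathcal D\ln G=1-\omega,\qquad \mathcal D\omega=(1-\omega)(\Lambda-\omega),\qquad \mathcal D\ln\Lambda=2(A-1).$$

It follows that $\mathcal D\ln w=-A$, that $\mathcal D\ln\Omega=\epsilon-1$, and that

$$\mathcal D\epsilon=2\omega(1-\omega-\epsilon)-2\epsilon^2\le\tfrac12(1-\epsilon)^2-2\epsilon^2=\tfrac12(1-3\epsilon)(1+\epsilon).\tag{D1}$$

The representation

$$1-\omega=2\int_0^1\frac{s^2(1-G)}{1-Gs}\,ds$$

shows that $\omega$ increases from $1/3$ to $1$.

As $t\to0$ we have $\epsilon\to1/3$, and by Eq. (D1) $\epsilon$ decreases whenever it exceeds $1/3$. Hence $\epsilon\le1/3$ at all times. We conclude that

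$$0<A<\tfrac73,\qquad 4\omega+\tfrac23\ge2A,\qquad 2\epsilon+\mathcal D\epsilon\le\tfrac12+\epsilon-\tfrac32\epsilon^2\le\tfrac23.\tag{D2}$$

By Eq. (5),

$$H\equiv\mathcal D\ln\mu_u^{(0)}=d^2-1+\epsilon(1-\zeta)-2\omega\zeta,$$

$$\mathcal DH=-2d^2+(1-\zeta)\mathcal D\epsilon-2\zeta\mathcal D\omega+A^2w\zeta'.$$

At a zero of $H$ we eliminate $d^2$ and use $\mathcal D\omega>0$, Eq. (D2) and Eq. (C4):

$$\begin{aligned}\mathcal DH&\le-2+(1-\zeta)(2\epsilon+\mathcal D\epsilon)-4\omega\zeta+A^2w\zeta'\\&\le-\tfrac43+2(A-1)A\zeta-\tfrac43(A\zeta)^2\\&\le-\tfrac43+\tfrac34(A-1)^2<0.\end{aligned}$$

Thus $H$ has at most one zero. Since $\mu_u^{(0)}$ vanishes at both ends, it has exactly one stationary point, a maximum.

## Appendix E: Two maxima at large reset velocity

Take $\beta=k=1$, $x_0=0$ and $u=y_0/2$, with $y_0\ge1$. Then $d=y_0(e^{-t}-\frac12)/\sigma_x$. Since $M(w)\le M(0)+|w|$, Eq. (5) gives

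$$\mu_u^{(0)}\le Ce^{-d^2/2}\left(\Omega+\frac{y_0e^{-t}}{\sigma_x}+\frac{\sigma_{xy}}{\sigma_x^2}|d|\right).$$

With constants independent of $y_0$, it follows that

$$\mu_u^{(0)}(t)\le\begin{cases}C,&t\le\frac12,\\ Cy_0\,e^{-cy_0^2(t-\ln2)^2},&\frac12\le t\le1,\\ Cy_0\,e^{-cy_0^2/t},&t\ge1.\end{cases}$$

The first two ranges give $n_u(1)\le C$. For $r_1=y_0^{-3/2}$ we have

$$r_1t+cy_0^2/t\ge\tfrac12r_1t+\sqrt{2c}\,y_0^{1/4},$$

so the third range contributes less than any power of $1/y_0$ to $\mu_u(r_1)$. Hence $\mu_u(r_1)\le Cy_0^{-3/2}$.

On the other hand, $n_u(1)\ge\mathrm{Prob}\{X(1)>u\}\ge1/2$, so $\mu_u(1)\ge1/(2e)$.

For $y_0^2\le t\le2y_0^2$ we have $|d|\le C$, $\Omega\ge c/y_0$ and $M(w)\ge M(0)$. Therefore $\mu_u(y_0^{-2})\ge c/y_0$.

For large $y_0$, the value $\mu_u(r_1)$ is thus smaller than both $\mu_u(y_0^{-2})$ and $\mu_u(1)$. Since $\mu_u(r)$ vanishes at both ends, it has a local maximum on each side of $r_1$.
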